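\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremE}{Theorem $B^I_E$}
\newtheorem*{theoremrel}{Theorem $B^I_{rel}$}
\newtheorem*{theoremR}{Theorem $R$}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\begin{center}\LARGE{Sharp Conditions for Finite Homotopy Limits\\ of Nerves of Categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
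\textsc{Abstract}. Dotto's Theorem $B^I$ identifies the homotopy limit of the nerve of a Reedy quasi-fibrant diagram $X\colon I\to Cat$ with the nerve of its lax limit. We replace its hypothesis by a weaker one, again consisting of one condition for each object of $I$, and we show that the new hypothesis is equivalent to the relative form of the conclusion. Every diagram of spaces has a model that satisfies it, which is false for Reedy quasi-fibrancy.

We then determine, for every finite $I$, exactly which sets of conditions can be omitted. The answer is a contractibility criterion for categories of cones in $I$. For a punctured $(n+1)$-cube the optimal number of conditions is $2^n-1$.
\end{quote}

\tableofcontents

\section*{Introduction}

The Grothendieck construction of a diagram of small categories $X\colon I\to Cat$ always models the homotopy colimit of $NX$, by Thomason's theorem \cite{Thomason}. The natural candidate for the homotopy limit is the lax limit $\Hom(I/_{(-)},X)$, the category of natural transformations and modifications studied by Lydakis \cite{Lydakis}. Its nerve is the Bousfield-Kan formula \cite{BK} applied to $NX$ without a fibrant replacement, so there is a comparison map
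\[\kappa\colon N\Hom\big(I/_{(-)},X\big)\longrightarrow \holim_I NX:=\Hom\big(NI/_{(-)},\Sing|NX|\big)\]
The problem is to decide when $\kappa$ is a weak equivalence.

For homotopy fibers, Quillen's Theorem $B$ \cite{Quillen} was extended by Dwyer, Kan and Smith \cite[\S6]{DKS} to a sequence of theorems $B_n$, with weaker hypotheses and longer zig-zags. Barwick and Kan \cite{BarKan} extended these to homotopy pullbacks. The closest earlier result for general $I$ is Dotto's Theorem $B^I$ (\cite{Dotto}, see also \cite[\S3]{Dotto2}), which assumes Quillen's hypothesis for a matching functor at every object of $I$. For a pullback diagram this asks for more than Barwick and Kan do, in two ways: it uses property $B_1$ where $B_2$ is enough, and it uses it on both legs. The present paper removes both losses for all finite $I$, and shows that neither improvement can be pushed further.
\vspace{.4cm}

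Following \cite{Dotto}, we call $I$ left-finite if each $N(i/I)$ is finite dimensional. We call it strongly left-finite if each $N(i/I)$ is a finite simplicial set, and finite if $NI$ is. All our indexing categories are left-finite. For a functor $F\colon I\to Set$ with category of elements $\el(F)$, let $\Gamma(F)$ be the lax limit of $X$ over $\el(F)$ and let $H(F)$ be the homotopy limit of $NX$ over $\el(F)$. There is a comparison map $\kappa_F\colon N\Gamma(F)\to H(F)$, and $\kappa=\kappa_\ast$ for the terminal functor $\ast$.

Let $h^i=I(i,-)$, and let $\partial h^i\subset h^i$ consist of the non-identity maps. The functor $m_i\colon X_i\to\Gamma(\partial h^i)$ sends $x$ to the family of its images $\alpha_\ast x$. We say that $X$ is \emph{quasi-fibrant at $i$} if $m_i/_{(-)}$ sends all morphisms to weak equivalences. Dotto's Reedy quasi-fibrancy is this condition at every object.

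Given a surjection $q\colon\partial h^i\to Q$, let $Q^+$ be the pushout $Q\amalg_{\partial h^i}h^i$ and let $r_Q\colon\Gamma(Q^+)\to\Gamma(Q)$ be the restriction. We write $r_i$ for $r_Q$ when $q$ is the identity.

\begin{defn*}
The diagram $X$ is \emph{weakly quasi-fibrant at $i$} if for every surjection $q\colon\partial h^i\to Q$, every object $\Phi$ of $\Gamma(Q)$ and every morphism $\Psi\to q^\ast\Phi$ of $\Gamma(\partial h^i)$, the induced functor of under categories $\Phi/r_Q\to\Psi/r_i$ is a weak equivalence.
\end{defn*}

If $I$ is a poset, $\partial h^i$ has no proper quotients. The condition then says that the category $\Phi/r_i$ of zig-zags
\[m_i(x)\longrightarrow\Phi'\longleftarrow\Phi\]
is homotopy invariant in $\Phi$. Up to passing to opposite categories, this is property $B_2$ for $m_i$. For any $I$, quasi-fibrancy at $i$ implies weak quasi-fibrancy at $i$ (Lemma \ref{glue}).

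Now let $E$ be a set of objects of $I$, at which no condition will be imposed. An \emph{$E$-orbit} is a functor $O\colon I\to Set$ with finitely many elements, which is generated by its elements over $E$, and whose category of elements is connected (in particular non-empty). Let $\Cone(O)$ be the category of cones in $I$ over the diagram $\el(O)\to I$. Its objects are the pairs $(i,O\to h^i)$.

\begin{theoremE}
Let $I$ be strongly left-finite and let $E$ be a set of objects of $I$. The following are equivalent.
\begin{enumerate}
\item The map $\kappa\colon N\Hom(I/_{(-)},X)\to\holim_INX$ is a weak equivalence for every $X\colon I\to Cat$ that is weakly quasi-fibrant at the objects outside $E$.
\item The category $I$ is finite, and $\Cone(O)$ is contractible for every $E$-orbit $O$.
\end{enumerate}
If $I$ is finite and (2) fails, there is a counterexample to (1) consisting of finite posets, for which $\kappa$ is not surjective on $\pi_0$.
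\end{theoremE}

There are no $\emptyset$-orbits, so the case $E=\emptyset$ already strengthens Theorem $B^I$ for all finite $I$. For posets the criterion is a finite list of conditions.

\begin{cor*}
For a finite poset $I$, the conditions at $E$ can be omitted if and only if the following holds: whenever a non-empty subset $M\subset E$ generates a connected upper set, the poset of common lower bounds of $M$ is contractible.

For the poset of non-empty subsets of a set with $n+1$ elements, they can be omitted if and only if the members of $E$ have a common element. The least number of conditions is therefore $2^n-1$.
\end{cor*}

The best previous count was the $2^{n+1}-n-2$ stronger conditions of Theorem $B^n$ of \cite{Dotto}. For $n=1$ we get Theorem $B_2$ of \cite{BarKan}. In \S\ref{cubes} we also show that Theorem $B^n$ holds with only $2^n-1$ of its own conditions, each in weakened form.

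The hypothesis of Quillen's Theorem $B$ is equivalent to its conclusion. The same is true of weak quasi-fibrancy, once the conclusion is stated relatively.

\begin{theoremrel}
Let $I$ be finite. A diagram $X\colon I\to Cat$ is weakly quasi-fibrant at every object if and only if for every inclusion $F'\subset F$ of functors from $I$ to finite sets, with restriction $r\colon\Gamma(F)\to\Gamma(F')$, and for every object $\Phi$ of $\Gamma(F')$, the square
\[\xymatrix@R=14pt{N(\Phi/r)\ar[r]\ar[d]&H(F)\ar[d]\\ N(\Phi/\Gamma(F'))\ar[r]&H(F')}\]
is homotopy cartesian, that is, $\Phi/r$ models the homotopy fiber of $H(F)\to H(F')$.
\end{theoremrel}

For $\emptyset\subset\ast$ this square is the statement that $\kappa$ is a weak equivalence. The next result shows that the new hypothesis reaches homotopy types that the old one cannot.

\begin{theoremR}
Every diagram of simplicial sets on a left-finite category is weakly equivalent to the nerve of a diagram that is weakly quasi-fibrant at every object. On the other hand, the $3$-cube with $S^3$ at the terminal vertex and points elsewhere is not weakly equivalent to the nerve of any Reedy quasi-fibrant cube.
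\end{theoremR}

Theorem $B^I$ is stated in \cite{Dotto} for all left-finite categories. In that generality it needs an additional hypothesis, because infinite products of simplicial sets do not preserve weak equivalences. We give a counterexample and two valid versions in \S\ref{infinite}. Our optimality statements concern weak quasi-fibrancy. We do not determine which of Dotto's stronger conditions can be omitted, and we do not treat group actions.

Attaching one object at a time is the method of \cite{Dotto}. Studying a diagram through its values on connected functors $I\to Set$ is an idea from the theory of orbits of Dwyer and Kan \cite{DK} and Dror Farjoun \cite{Farjoun}.

\section{Homotopy limits of weakly quasi-fibrant diagrams}\label{suff}

In this section we prove that (2) implies (1) in Theorem $B^I_E$, and we prove Theorem $B^I_{rel}$. Homotopy limits are always taken after a pointwise fibrant replacement. We often use that a functor with an adjoint is a weak equivalence.

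The degree of an object $i$ is the dimension of $N(i/I)$, and non-identity maps lower it strictly. For an element $a\in F(i)$ we write $\bar a=i$, and its degree is that of $i$. An object $\Phi$ of $\Gamma(F)$, called a section, consists of objects $\Phi_a\in X_{\bar a}$ and structure maps $\Phi_{\alpha,a}\colon\alpha_\ast\Phi_a\to\Phi_{\alpha a}$ such that
\[\Phi_{\id,a}=\id\qquad\qquad\Phi_{\beta\alpha,a}=\Phi_{\beta,\alpha a}\circ\beta_\ast\Phi_{\alpha,a}\]
A morphism is a family of maps commuting with the structure maps. A section is strict if its structure maps are identities. The strict sections span the ordinary limit $L(F)=\lim_{\el(F)}X$.

Let $W^F\colon I\to sSet$ be the diagram with $n$-simplices
\[W^F(j)_n=\coprod_{i_0\to\dots\to i_n}F(i_0)\times I(i_n,j)\]
Then $N\Gamma(F)=\Hom(W^F,NX)$ and $H(F)=\Hom(W^F,\Sing|NX|)$. The functor $F\mapsto W^F$ preserves colimits and sends inclusions to projective cofibrations. Hence $\Gamma$ and $H$ send colimits to limits, and $H$ sends inclusions to Kan fibrations. In particular $H$ sends pushouts along inclusions to homotopy cartesian squares.

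The category $\Gamma(h^i)$ is the comma category of triples $(x,\Phi,m_i(x)\to\Phi)$, so $r_i$ is the Grothendieck construction of $m_i/_{(-)}$ (compare \cite[Lemma 1.1]{Dotto}). The functor $X_i\to\Gamma(h^i)$ that sends $x$ to $(x,m_i(x),\id)$ is left adjoint to the projection. The composite $NX_i\to N\Gamma(h^i)\to H(h^i)$ is a weak equivalence because $i/I$ has an initial object. Thus $\kappa_{h^i}$ is a weak equivalence for every $X$.

Call $p\colon C\to D$ a \emph{$B$-functor} if every morphism $d\to d'$ induces a weak equivalence $d'/p\to d/p$. Quillen's Theorem $B$ says that $d/p$ is then the homotopy fiber of $p$ over $d$. The following lemma is known, see \cite[\S6.4]{Cisinski}, \cite{BarKan} and, for $\infty$-categories, \cite[Appendix A]{AC}. We include the proof.

\begin{lemma}\label{base}
Let $p\colon C\to D$ be a functor.
\begin{enumerate}
\item It is a $B$-functor if and only if its pullback square along every Grothendieck opfibration $g\colon D'\to D$ is homotopy cartesian. These pullbacks are then $B$-functors. Composites of $B$-functors are $B$-functors.
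\item If $p$ is an opfibration whose transport functors are weak equivalences, its pullback square along any functor is homotopy cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p'$ be the pullback of $p$ along an opfibration $g$. The functor $d'/p'\to g(d')/p$ is natural in $d'$. It has a left adjoint, which replaces $g(d')\to p(c)$ by its cocartesian lift with source $d'$. So if $p$ is a $B$-functor then $p'$ is one, and by Theorem $B$ the square is an equivalence on homotopy fibers. For the converse, $d/p$ is the pullback of $p$ along the opfibration $d/D\to D$, and $d'/D\to d/D$ is a weak equivalence over $D$. The claim on composites follows by pasting squares, since opfibrations are stable under pullback.

In (2), transport is left adjoint to the inclusion of the fiber $p^{-1}(d)$ in $p/d$. By the dual of Theorem $B$ the fibers of $p$ are its homotopy fibers. The same applies to any pullback of $p$.
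\end{proof}

\begin{lemma}\label{opfib}
For an inclusion $F'\subset F$, the restriction $\Gamma(F)\to\Gamma(F')$ is an opfibration.
\end{lemma}

\begin{proof}
Given $\Phi\in\Gamma(F)$ and $u\colon\Phi|_{F'}\to\Psi$, let $u_!\Phi$ agree with $\Psi$ on $F'$ and with $\Phi$ elsewhere. For $a\notin F'$ and $\alpha a\in F'$, its structure map is $u_{\alpha a}\Phi_{\alpha,a}$. There is a morphism $\Phi\to u_!\Phi$ given by $u$ on $F'$ and by identities elsewhere. If $v\colon\Phi\to\Theta$ restricts to $wu$, then $w$ on $F'$ and $v$ elsewhere give the unique factorization $u_!\Phi\to\Theta$ over $w$. So this morphism is cocartesian.
\end{proof}

\begin{lemma}\label{glue}
Suppose that $X$ is weakly quasi-fibrant at $i$, and let $F=F'\amalg_{\partial h^i}h^i$ for some map $\partial h^i\to F'$. Then $\Gamma(F)\to\Gamma(F')$ is a $B$-functor, and the square
\[\xymatrix@R=14pt{\Gamma(F)\ar[r]\ar[d]&\Gamma(h^i)\ar[d]^{r_i}\\ \Gamma(F')\ar[r]&\Gamma(\partial h^i)}\]
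is homotopy cartesian. Moreover, quasi-fibrancy at $i$ implies weak quasi-fibrancy at $i$.
\end{lemma}

\begin{proof}
Let $Q\subset F'$ be the image of $\partial h^i$, with $q\colon\partial h^i\to Q$. The definition for the identity surjection says that $r_i$ is a $B$-functor. The definition for $q$ gives natural weak equivalences $\Phi/r_Q\to q^\ast\Phi/r_i$. Hence $r_Q$ is a $B$-functor, and by Theorem $B$ the square for $Q\subset Q^+$ is homotopy cartesian. Now $\Gamma(F)\to\Gamma(F')$ is the pullback of $r_Q$ along $\Gamma(F')\to\Gamma(Q)$, which is an opfibration by Lemma \ref{opfib}. We conclude by Lemma \ref{base}(1).

If $X$ is quasi-fibrant at $i$, Lemma \ref{base}(2) applies to $r_i$. The functor $\Phi/r_Q\to\Psi/r_i$ is obtained by pulling $r_i$ back to the two contractible categories $\Phi/\Gamma(Q)\to\Psi/\Gamma(\partial h^i)$. It is therefore a weak equivalence.
\end{proof}

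Let $I$ be finite, and let $\mathcal O$ be a small full subcategory of functors $I\to Set$ consisting of the $h^i$ and of representatives of all the $E$-orbits. The next result computes the lax limit whether or not $\kappa$ is an equivalence.

\begin{prop}\label{orbits}
Suppose that $X$ is weakly quasi-fibrant outside $E$, and let $T$ be either $N\Gamma$ or $H$. For every functor $F$ from $I$ to finite sets, the canonical map
\[T(F)\longrightarrow T^\sharp(F):=\holim_{(O\to F)\in(\mathcal O/F)^{op}}T(O)\]
is a weak equivalence.
\end{prop}

\begin{proof}
The space $T^\sharp(F)$ is the derived mapping space from $\hom(-,F)$ to $T$ in simplicial presheaves on $\mathcal O$. The claim holds if $F$ is isomorphic to an object of $\mathcal O$, and both sides are contractible if $F$ is empty. For the other $F$ we use induction, first on the largest degree of an element and then on the number of elements.

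Suppose that $F=F_1\amalg F_2$ with both summands non-empty. The objects of $\mathcal O$ are connected, so $\hom(-,F)=\hom(-,F_1)\amalg\hom(-,F_2)$. Both $T$ and $T^\sharp$ send $F$ to a product of two factors, and the induction applies to each.

Suppose that $F$ is connected and not an $E$-orbit. Call an element minimal if it is not of the form $\alpha b$ with $\alpha\neq\id$. The minimal elements generate $F$, so one of them, say $a\in F(i)$, has $i\notin E$. Then $F'=F\setminus\{a\}$ is a subfunctor, and $F$ is the pushout
\[\xymatrix@R=14pt{\partial h^i\ar[r]\ar[d]&h^i\ar[d]\\ F'\ar[r]&F}\]
The claim holds for $h^i$, and by induction for $F'$ and $\partial h^i$. The functor $T$ sends this square to a homotopy cartesian square, by Lemma \ref{glue} in the case of $N\Gamma$. To see that $T^\sharp$ does too, it suffices to show that $\hom(O,-)$ sends it to a homotopy pushout of sets for every $O$ in $\mathcal O$.

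If $O$ is representable, we get a pushout along an injection. Let $O$ be an $E$-orbit. The horizontal maps are bijective at every object other than $i$, in particular at the objects of $E$. So any map from $O$ to $F$ sends the generators, and hence all of $O$, into $F'$. Likewise any map from $O$ to $h^i$ lands in $\partial h^i$. Thus both horizontal maps become bijections.
\end{proof}

\begin{proof}[Proof of Theorem $B^I_E$, (2) implies (1)]
The functor $I\to\mathcal O^{op}$ that sends $i$ to $h^i$ has over category $\Cone(O)$ at $O$. This is contractible by assumption for an $E$-orbit, and it is $I/_j$ for $O=h^j$. By Proposition \ref{orbits} and the cofinality theorem \cite[19.6.7]{Hirsch}, the maps
\[T(\ast)\longrightarrow\holim_{\mathcal O^{op}}T\longrightarrow\holim_{i\in I}T(h^i)\]
are weak equivalences for $T=N\Gamma$ and for $T=H$. They commute with the comparison maps, and each $\kappa_{h^i}$ is a weak equivalence. Hence so is $\kappa_\ast$.
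\end{proof}

\begin{proof}[Proof of Theorem $B^I_{rel}$]
Suppose that $X$ is weakly quasi-fibrant at every object. Proposition \ref{orbits} with $E=\emptyset$ shows that $\kappa_F$ and $\kappa_{F'}$ are weak equivalences. We can build $F$ from $F'$ by attaching the missing elements one at a time, in order of increasing degree. By Lemmas \ref{glue} and \ref{base}(1) the restriction $r$ is a $B$-functor, and Theorem $B$ gives the claim.

Conversely, let $q\colon\partial h^i\to Q$ and $\Psi\to q^\ast\Phi$ be as in the definition, and consider
\[\xymatrix@R=14pt{N(\Phi/r_Q)\ar[r]\ar[d]&N(\Psi/r_i)\ar[r]\ar[d]&H(h^i)\ar[d]\\ N(\Phi/\Gamma(Q))\ar[r]&N(\Psi/\Gamma(\partial h^i))\ar[r]&H(\partial h^i)}\]
The right square is homotopy cartesian by assumption. So is the outer one, being the composite of the square of the theorem for $Q\subset Q^+$ with the image under $H$ of the pushout defining $Q^+$. Hence the left square is homotopy cartesian. Its bottom vertices are contractible, so its top map is a weak equivalence.
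\end{proof}

\section{Sharpness of the conditions}

In this section we finish the proof of Theorem $B^I_E$ and prove Theorem $R$. Both rest on the following source of examples, in terms of the ordinary matching functors $\mu_i\colon X_i\to L(\partial h^i)$.

\begin{lemma}\label{reflect}
Suppose that every $\mu_j$ is an opfibration. Then the inclusion $L(F)\to\Gamma(F)$ has a left adjoint for every $F$. If the transport functors of $\mu_i$ are weak equivalences, $X$ is weakly quasi-fibrant at $i$.
\end{lemma}

\begin{proof}
Choose cocartesian lifts for each $\mu_j$. Given a section $\Phi$, we define a strict section $\rho\Phi$ and a morphism $\eta\colon\Phi\to\rho\Phi$ by induction on the degree of $a\in F(j)$. The maps
\[\eta_{\alpha a}\Phi_{\alpha,a}\colon\alpha_\ast\Phi_a\longrightarrow(\rho\Phi)_{\alpha a}\qquad(\alpha\neq\id)\]
form a morphism of $L(\partial h^j)$ with source $\mu_j(\Phi_a)$. Let $\eta_a\colon\Phi_a\to(\rho\Phi)_a$ be its chosen lift. By the same induction and the universal property of cocartesian lifts, every morphism from $\Phi$ to a strict section factors uniquely through $\eta$. This gives the left adjoint, and it commutes with restriction along all maps of functors.

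It follows that the full subcategory of $\Phi/r_Q$ on the strict sections of $Q^+$ is reflective. This subcategory is the pullback of $\mu_i$ along $\Phi/L(Q)\to L(\partial h^i)$, and $\Phi/L(Q)$ has the initial object $\eta$. The same holds for $\Psi/r_i$. By Lemma \ref{base}(2), the functor $\Phi/r_Q\to\Psi/r_i$ restricts to a weak equivalence of these subcategories, and so it is a weak equivalence.
\end{proof}

Suppose that we are given, for each object $j$, a poset $C_j$ and an upper set
\[U_j\subset\prod_{\alpha\colon j\to k}C_k\]
such that $U_j$ is the whole product when $j\notin E$. Define
\begin{equation}\label{P}
P(F)=\Big\{s\in\prod_{a\in\el(F)}C_{\bar a}\ :\ (s_{\alpha a})_\alpha\in U_{\bar a}\text{ for all }a\Big\}\qquad\qquad X_j=P(h^j)
\end{equation}
Then $L(F)=P(F)$. The poset $X_j$ is an upper set in $P(\partial h^j)\times C_j$, so the projection $\mu_j$ is an opfibration. For $j\notin E$ it is the whole product, and the transport functors are identities. By Lemma \ref{reflect}, this diagram $X$ is weakly quasi-fibrant outside $E$, and $P(\ast)\to\Gamma(\ast)$ is a weak equivalence.

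\begin{proof}[Proof of Theorem $B^I_E$, (1) implies (2)]
Suppose first that $I$ has infinitely many objects. Let each $C_j$ be the infinite zig-zag
\[Z=(\dots\to-1\leftarrow0\to1\leftarrow2\to\cdots)\]
and let each $U_j$ be the whole product. Every $X_j$ is a finite power of $Z$, so $\holim_INX$ is contractible. But $P(\ast)$ is an infinite power of $Z$. It is disconnected, since no finite zig-zag joins a bounded family of integers to an unbounded one. Thus (1) fails.

Now let $I$ be finite and let $O$ be an $E$-orbit. We construct a diagram of finite posets of the form \eqref{P}, with the property that $\Cone(O)$ is contractible if $\kappa$ is surjective on $\pi_0$. This also proves the last assertion of the theorem.

Let $W_j=|NI/_j|$, a compact polyhedron, and choose a metric $d$ on each $W_j$. Consider
\[S=\lim_{\el(O)}W\ \subset\ \Pi=\prod_{a\in\el(O)}W_{\bar a}\]
Realization commutes with finite limits, and since $O$ is connected
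\[\hom\big(O,N_nI/_{(-)}\big)=\hom\Big(O,\coprod_{i_0\to\dots\to i_n}h^{i_n}\Big)=\coprod_{i_0\to\dots\to i_n}\hom(O,h^{i_n})=N_n\Cone(O)\]
Hence $S\cong|N\Cone(O)|$, and $S$ is a subcomplex of the finite CW-complex $\Pi$. Choose an open neighborhood $V$ of $S$ that retracts onto $S$, with $V$ empty if $S$ is. For $\epsilon>0$ let
\[S_\epsilon=\{w\in\Pi\ :\ d(\alpha_\ast w_a,w_{\alpha a})\leq\epsilon\text{ for all }a\text{ over }E\text{ and all }\alpha\}\]
The intersection of these compact sets is $S$, because $O$ is generated by its elements over $E$. We can therefore fix an $\epsilon$ with $S_\epsilon\subset V$.

Triangulate the $W_j$ so finely that $\diam(\alpha_\ast\sigma)\leq\epsilon/2$ for every closed simplex $\sigma$ of $W_j$ and every $\alpha\colon j\to k$, including the identity. The maps $\alpha_\ast$ need not be simplicial. Let $C_j$ be the poset of closed simplices ordered by reverse inclusion, so that $|NC_j|\cong W_j$. For $j\in E$ put
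\[U_j=\{(\sigma_\alpha)_\alpha\ :\ \diam(\alpha_\ast\sigma_{\id}\cup\sigma_\alpha)\leq\epsilon\text{ for all }\alpha\}\]
This is an upper set. Let $X$ be the resulting diagram \eqref{P}. For finite $F$, the subspace $|NP(F)|$ of $\prod_aW_{\bar a}$ is the union of the cells $\prod_a\sigma_a$ with $(\sigma_a)\in P(F)$. In particular
\[\lim_{\el(O)}|NX|=|NP(O)|\subset S_\epsilon\subset V\]

For $w\in W_j$, choose simplices $\sigma_\alpha$ containing the points $\alpha_\ast w$. The sets $\beta_\ast\sigma_\alpha$ and $\sigma_{\beta\alpha}$ meet, so their union has diameter at most $\epsilon$. Thus $(\sigma_\alpha)$ lies in $X_j$, and $w\mapsto(\alpha_\ast w)_\alpha$ defines a natural transformation $\xi\colon W\to|NX|$. This is a vertex of $\holim_INX$. On limits over $\el(O)$ it induces the inclusion $S\subset|NP(O)|$.

Suppose that $\kappa$ is surjective on $\pi_0$. Every component of $\Gamma(\ast)$ contains a strict section. So $\xi$ is homotopic, through natural transformations, to one of the form $W\to\ast\to|NX|$. Taking limits over $\el(O)$, we get a point of $|NP(O)|$ and a homotopy from the inclusion of $S$ to the constant map at that point. Composing with the retraction $V\to S$ shows that $S$ is non-empty and contractible.
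\end{proof}

\begin{proof}[Proof of Theorem $R$]
By taking categories of simplices, we may assume that the given diagram is the nerve of some $Y\colon I\to Cat$. We construct a pointwise weak equivalence $Y\to X$ by induction on the degree. Suppose that it is defined in degrees below that of $i$, so that we have a functor from $Y_i$ to $D=\lim_{\el(\partial h^i)}X$. By Thomason's model structure \cite{Thomason2}, this factors as a weak equivalence $Y_i\to Y_i'$ followed by a functor $f\colon Y_i'\to D$ for which $Ex^2Nf$ is a Kan fibration.

Let $X_i$ be the Grothendieck construction of $f/_{(-)}\colon D\to Cat$, with its projection to $D$ as matching functor. The inclusion $Y_i'\to X_i$ lies over $D$ and has a right adjoint. The category $f/_d$ is the pullback of $f$ along $D/_d\to D$. This is a homotopy pullback, because $Ex^2N$ preserves pullbacks and homotopy types. Hence the transport functors are weak equivalences, and Lemma \ref{reflect} proves the first claim.

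For the second claim, let $X$ be a Reedy quasi-fibrant $3$-cube with terminal vertex $t=\{1,2,3\}$, and suppose that all the other categories $X_b$ are contractible. Let $X'$ be obtained from $X$ by replacing $X_t$ by a point. We show below that $X'$ is also Reedy quasi-fibrant. By the Corollary of \cite{Dotto}, the total homotopy fibers of $NX$ and $NX'$ are then the over categories $m_\emptyset/_\Phi$ and $m'_\emptyset/_{\Phi}$. These two categories are isomorphic. Indeed the poset of non-empty proper subsets of $t$ is connected, so a morphism $m_\emptyset(x)\to\Phi$ defined away from $t$ extends uniquely to $t$. The total homotopy fibers are $\Omega^3|NX_t|$ and a point, so $NX_t$ is not equivalent to $S^3$.

It remains to check that $X'$ is quasi-fibrant at each $i\neq t$. Let $J$ be the poset of sets strictly containing $i$, and let $J'=J\setminus\{t\}$. Write $m\colon X_i\to\Gamma(J)$ and $m'\colon X_i\to\Gamma(J')$ for the two matching functors, where $\Gamma$ denotes the lax limit of $X$ over the indicated poset. We must show that every $u\colon\Psi'\to\Psi$ in $\Gamma(J')$ induces a weak equivalence $m'/_{\Psi'}\to m'/_\Psi$. By lifting $u$ over a maximal chain of upper sets as in Lemma \ref{opfib}, we reduce to the case where $u$ is the identity away from one vertex $a$.

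Let $\mathcal Q$ be the category of pairs $(\Theta,v)$ of the following kind. The section $\Theta\in\Gamma(J)$ restricts on $J_{\geq a}$ to the strict section generated by $\Psi_a$, and $v\colon\Theta|_{J'}\to\Psi$ is the identity at $a$. Morphisms are the maps of sections over $\Psi$ that are the identity on $J_{\geq a}$. Given $(\Theta,v)$, define $\Theta'$ by changing the value at $a$ to $\Psi'_a$. The structure maps out of $a$ are precomposed with $u_a$. The one from $b<a$ is $v_b$ followed by the structure map of $\Psi'$. There are natural morphisms $\Theta'\to\Theta$ and $\Theta'|_{J'}\to\Psi'$, and hence a commutative square
\[\xymatrix@R=14pt{\mathcal Q\int m/_{\Theta'}\ar[r]\ar[d]&\mathcal Q\int m/_{\Theta}\ar[d]\\ m'/_{\Psi'}\ar[r]&m'/_{\Psi}}\]
The top map is a weak equivalence, by the hypothesis on $X$ and Thomason's theorem \cite{Thomason}.

Both vertical functors have left adjoints. On the right, $w\colon m'(x)\to\Psi$ is sent to the pair $(\Theta,v)$ with $\Theta=m(x)$ and $v=w$ away from $J_{\geq a}$. The structure maps into $J_{\geq a}$, and the morphism $m(x)\to\Theta$, are induced by $w_a$. A morphism out of this object is determined by its component in $X_i$, and exists exactly when that component is a morphism of $m'/_\Psi$. On the left, $w\colon m'(x)\to\Psi'$ is sent to the pair built in this way from $uw$, with the morphism $m(x)\to\Theta'$ induced by $w_a$, and the same argument applies. Hence the bottom map is a weak equivalence.
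\end{proof}

\section{Posets and higher homotopy pull-backs}\label{cubes}

Let $\underline k=\{1,\dots,k\}$ and $k_+=\underline k\cup\{+\}$, and let $\mathcal P_0(A)$ denote the poset of non-empty subsets of $A$.

\begin{proof}[Proof of the Corollary]
Let $I$ be a finite poset. The objects at which an $E$-orbit $O$ is non-empty form a connected upper set, generated by a non-empty subset $M\subset E$. Every such upper set arises from an $E$-orbit, namely its characteristic functor. A map $O\to h^i$ exists exactly when $i$ is a lower bound of $M$, and it is then unique. So $\Cone(O)$ is the poset of lower bounds of $M$, and Theorem $B^I_E$ gives the first statement.

In $\mathcal P_0(n_+)$ every non-empty upper set is connected, and the lower bounds of $M$ form the poset $\mathcal P_0(\bigcap M)$. This is contractible if $\bigcap M$ is non-empty, and it is empty otherwise. Thus $E$ can be omitted exactly when its members have a common element. The largest such $E$ have $2^n$ members, out of $2^{n+1}-1$.
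\end{proof}

The conditions of Theorem $B^n$ of \cite{Dotto} are imposed on faces of the cube, so they are not covered by the Corollary. For $A\subset\underline n\setminus\underline k$ let
\[J(A,k)=\{A\cup S\ :\ \emptyset\neq S\subset k_+\}\]
That theorem assumes that $X$ restricted to $\{K\}\cup J(K,k)$ is quasi-fibrant at $K$, for all $0\leq k<n$ and all non-empty $K\subset\underline n\setminus\underline k$. One value of $k$ for each $K$ is enough, and weak quasi-fibrancy suffices.

\begin{prop}
Let $X\colon\mathcal P_0(n_+)\to Cat$. Suppose that for each of the $2^n-1$ non-empty subsets $K\subset\underline n$, the restriction of $X$ to $\{K\}\cup J(K,\min K-1)$ is weakly quasi-fibrant at $K$. Then $\kappa$ is a weak equivalence.
\end{prop}

\begin{proof}
We show by induction on $k$ that the comparison map is a weak equivalence over every $J(A,k)$. The case $J(\emptyset,n)$ is the claim, and $J(A,0)$ is a point.

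For $k\geq1$, the set $K=A\cup\{k\}$ is minimal in $J(A,k)$ and has $\min K=k$. The elements strictly above it form $J(K,k-1)$. Let $J'=J(A,k)\setminus\{K\}$. The inclusion $J(A,k-1)\to J'$ has the right adjoint $B\mapsto B\setminus\{k\}$, so it induces a weak equivalence on homotopy limits. It also does on lax limits, where the restriction has a left adjoint whose value at $B$ is the image of $\Phi_{B\setminus\{k\}}$ in $X_B$.

By induction the comparison map is therefore a weak equivalence over $J'$ and over $J(K,k-1)$. It is one over $\{K\}\cup J(K,k-1)$, which has an initial object. We conclude by Lemma \ref{glue}, applied to the indexing category $J(A,k)$ and the object $K$.
\end{proof}

\section{Infinite homotopy limits of categories}\label{infinite}

Let $I$ be an infinite discrete category, and let $X$ be constant at the zig-zag $Z$. Then $NI$ has dimension zero and $X$ is Reedy quasi-fibrant, all the conditions being vacuous. As we saw above, the lax limit is disconnected while the homotopy limit is contractible. So Theorem $B^I$ does not hold as stated in \cite{Dotto} for infinite $I$. The next result gives two ways to repair it, both under the weaker hypothesis. We identify subfunctors of $\ast$ with the corresponding full subcategories of $I$, and write $I_{\leq n}$ for the objects of degree at most $n$.

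\begin{prop}
Let $I$ be left-finite and let $X\colon I\to Cat$ be a diagram.
\begin{enumerate}
\item If $I$ is strongly left-finite and $X$ is weakly quasi-fibrant at every object, then $\holim_INX\simeq\holim_JN\Gamma(J)$, where $J$ ranges over the finite subfunctors of $\ast$.
\item Suppose that for every family $(i_s)$ of objects of the same degree, repetitions allowed, the inclusion $\coprod_s\partial h^{i_s}\subset\coprod_sh^{i_s}$ satisfies the condition that defines weak quasi-fibrancy for $\partial h^i\subset h^i$, and the map $N\prod_sX_{i_s}\to\prod_s\Sing|NX_{i_s}|$ is a weak equivalence. Then
\[\holim_INX\simeq\holim_{n\in\mathbb N^{op}}N\Gamma(I_{\leq n})\]
and $\kappa$ is a weak equivalence if $NI$ is finite dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\ast$ is the filtered union of the subfunctors $J$ in question. So $W^\ast$ is the homotopy colimit of the $W^J$, and $H(\ast)\simeq\holim_JH(J)$. It remains to see that each $\kappa_J$ is a weak equivalence. In case (1) this is Theorem $B^I_E$ for the category $J$ and $E=\emptyset$.

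In case (2) we show that $\kappa_F$ is a weak equivalence whenever the elements of $F$ have degree at most $n$, by induction on $n$. The induction starts with the empty functor at $n=-1$. The functor $F$ is obtained from its subfunctor of elements of smaller degree by a pushout along $\coprod_s\partial h^{i_s}\subset\coprod_sh^{i_s}$, with one summand for each element of degree $n$. The first part of the proof of Lemma \ref{glue} uses no special property of $\partial h^i\subset h^i$, so $N\Gamma$ sends this pushout to a homotopy cartesian square.

The inductive hypothesis applies to the subfunctor and to $\coprod_s\partial h^{i_s}$. Finally, $\prod_sX_{i_s}\to\prod_s\Gamma(h^{i_s})$ has a right adjoint, and $\prod_s\Sing|NX_{i_s}|\to\prod_sH(h^{i_s})$ is a product of weak equivalences of Kan complexes. The assumption on products thus shows that the comparison map for $\coprod_sh^{i_s}$ is a weak equivalence as well.
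\end{proof}

\begin{thebibliography}{Tho80}

\bibitem[AC26]{AC}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870, 2026.

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Mathematics, vol.~304, Springer, 1972.

\bibitem[BK13]{BarKan}
C.~Barwick and D.~M. Kan, \emph{Quillen Theorems $B_n$ for homotopy pullbacks of $(\infty,k)$-categories}, arXiv:1208.1777.

\bibitem[Cis06]{Cisinski}
D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[DF87]{Farjoun}
E.~Dror Farjoun, \emph{Homotopy theories for diagrams of spaces}, Proc. Amer. Math. Soc. \textbf{101} (1987), 181--189.

\bibitem[DK84]{DK}
W.~G. Dwyer and D.~M. Kan, \emph{Singular functors and realization functors}, Indag. Math. \textbf{46} (1984), 147--153.

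\bibitem[DKS89]{DKS}
W.~G. Dwyer, D.~M. Kan and J.~H. Smith, \emph{Homotopy commutative diagrams and their realizations}, J. Pure Appl. Algebra \textbf{57} (1989), 5--24.

\bibitem[Dot14]{Dotto}
E.~Dotto, \emph{Finite homotopy limits of nerves of categories}, arXiv:1410.7649, 2014.

\bibitem[Dot16]{Dotto2}
E.~Dotto, \emph{Equivariant diagrams of spaces}, Algebr. Geom. Topol. \textbf{16} (2016), arXiv:1502.05725.

\bibitem[Hir03]{Hirsch}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Mathematical Surveys and Monographs, vol.~99, American Mathematical Society, 2003.

\bibitem[Lyd94]{Lydakis}
M.~G. Lydakis, \emph{Homotopy limits of categories}, J. Pure Appl. Algebra \textbf{97} (1994), 73--80.

\bibitem[Qui73]{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Mathematics, vol.~341, Springer, 1973, 85--147.

\bibitem[Tho79]{Thomason}
R.~W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 91--109.

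\bibitem[Tho80]{Thomason2}
R.~W. Thomason, \emph{Cat as a closed model category}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{21} (1980), 305--324.

\end{thebibliography}

\end{document}
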